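\documentclass[10pt]{paper}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Rad}{Rad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A highest weight cover of affine Hecke algebras of type $B$ and modular representations of $p$-adic symplectic groups}
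\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define a Schur algebra for the affine Hecke algebra of type $B$ with three independent parameters, and prove that it is affine quasi-hereditary over the integers. Its standard modules are indexed by triples of partitions and have explicit characters. Over any algebraically closed field, and for all parameters, it has finite global dimension and its simple modules are indexed by a multisegment and two partitions. We then consider $Sp_{2n}$ over a non-archimedean local field and a linear prime $\ell$. We classify the irreducible $\ell$-modular subquotients of the permutation module on an Iwahori subgroup, including those without Iwahori-fixed vectors, and show that they are the simple objects of an affine highest weight category. This extends to symplectic groups a theorem of Vign\'eras for $GL_n$.
\end{abstract}

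\section{Introduction}

Two constructions govern the modular representation theory of Hecke algebras of type $A$. One is the presentation by quiver Hecke algebras \cite{BK}. The other is the passage to Schur algebras \cite{DJ,DJM}. A Schur algebra has the Hecke algebra as an idempotent truncation, but it is quasi-hereditary, and the labels of its simple modules do not depend on the parameters. It also detects modular representations of general linear groups which the Hecke algebra misses. For $GL_n$ over a local field, this last fact is due to Vign\'eras \cite{Vi2}.

For affine Hecke algebras of type $B$, the first construction was carried out by Varagnolo and Vasserot \cite{VV} and, for arbitrary eigenvalues, by Poulain d'Andecy and Walker \cite{PW}. The purpose of this paper is to carry out the second one, and to apply it to $p$-adic groups.

Highest weight structures in type $B$ have been found in particular situations: by Kato \cite{Kat2} in characteristic zero under a finiteness assumption on orbits, by Walker \cite{Wa} for certain blocks, and in \cite{BDDMP} for the symplectic blob quotient. Cell filtrations were constructed in rank two in \cite{GM}, and for affine Schur algebras of type $A$ in \cite{Cu,Be}. The Schur algebra attached to the finite parabolic subgroups is studied in \cite{Vi2,FLLLW,LXY}. As in finite type $B$ \cite{DJM}, we have to enlarge it in order to treat all parameters.

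\paragraph{Statement of the main result.} Let $R=\Z[p^{\pm1},p'^{\pm1},q^{\pm1}]$ and let $\hH_n$ be the affine Hecke algebra of type $B_n$ over $R$. It is the Iwahori--Hecke algebra of the Coxeter group of type $\widetilde C_n$ with parameters $p,q,\dots,q,p'$. The algebra of \cite{PW} is obtained for $p'=1$.

A \emph{cell chain} of an $R$-algebra $S$ is a chain of two-sided ideals $0=J_0\subset J_1\subset\dots\subset J_N=S$ with isomorphisms of $S$-bimodules
\[J_c/J_{c-1}\cong\Delta_c\otimes_{B_c}\Delta'_c\ .\]
Here $B_c$ is a polynomial ring over $R$, while $\Delta_c$ is an $(S,B_c)$-bimodule and $\Delta'_c$ is a $(B_c,S)$-bimodule, both non-zero and free of finite rank over $B_c$. It is a \emph{heredity chain} if every $J_c/J_{c-1}$ is equal to its square. In that case $S$ is called \emph{affine quasi-hereditary}, with \emph{standard modules} $\Delta_c$. These notions go back to \cite{KX,Kl}.

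In Section \ref{sec-def} we define an $R$-algebra $S_n$. Its unit is a sum of orthogonal idempotents $1_\alpha$, where $\alpha=(\nu^0,\nu^1,\nu^2)$ runs over the triples of compositions of total size $n$. Put $\omega=(\emptyset,\emptyset,(1^n))$. Let $\bt_0,\bt_1,\bt_2$ be three alphabets, and let $e_k$ and $s_\mu$ be the elementary symmetric functions and the Schur functions.

\begin{theorem}\label{theo}
\begin{enumerate}
\item We have $1_\omega S_n1_\omega=\hH_n$ and $S_n=\End_{\hH_n}(S_n1_\omega)$.
\item The algebra $S_n$ is affine quasi-hereditary. Its standard modules are indexed by the triples of partitions $c=(\lambda,\mu^1,\mu^2)$ of total size $n$, and $B_c$ has one variable for each part of $\lambda$.
\item The rank of $1_\alpha\Delta_c$ over $B_c$ is the coefficient of $\bt_0^{\nu^0}\bt_1^{\nu^1}\bt_2^{\nu^2}$ in
\begin{equation}\label{char}
\prod_i e_{\lambda_i}(\bt_0,\bt_1,\bt_2,\bt_0,\bt_1,\bt_2)\cdot s_{\mu^1}(\bt_1,\bt_2)\cdot s_{\mu^2}(\bt_2)\ .
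\end{equation}
\end{enumerate}
\end{theorem}

\paragraph{Consequences.} Let $K$ be an algebraically closed field with a morphism $R\to K$. A \emph{segment} of size $k\geq1$ is a pair $(z,k)$ with $z\in K^\times$, thought of as the sequence $zq^{1-k},zq^{3-k},\dots,zq^{k-1}$. We identify $(z,k)$ with $(z^{-1},k)$. A \emph{label} is a triple made of a finite multiset of segments and two partitions.

\begin{corollary}\label{cor}
The algebra $S_n\otimes K$ has finite global dimension, and its simple modules are in bijection with the labels of total size $n$.
\end{corollary}

There is no condition on the characteristic or on the parameters. In the setting of \cite{PW}, the modules over the algebras $V^\beta_{\boldsymbol\lambda,m}$, for all $m$, therefore form a quotient category of a block of an affine quasi-hereditary algebra (Remark \ref{rem-centre}).

For a finite standard parabolic subgroup $J$ of the affine Weyl group, let $x_J\in\hH_n$ be the corresponding symmetriser.

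\begin{theorem}\label{theo-lin}
Assume that $-p^2$ and $-p'^2$ are not powers of $q^2$ in $K$. Then $S_n\otimes K$ is Morita equivalent to the endomorphism algebra of the $\hH_n\otimes K$-module $\bigoplus_Jx_J\hH_n\otimes K$. The same holds if $J$ runs only over the Young subgroups of $\fS_n$.
\end{theorem}

Now let $F$ be a non-archimedean local field with residue field $\mathbb F_\sq$, and let $G=Sp_{2n}(F)$ with Iwahori subgroup $I$. A prime $\ell$ not dividing $\sq$ is called \emph{linear} if $\ell$ is odd and $\sq$ has odd order modulo $\ell$. Let $\cP$ be the smooth representation of $G$ on the finitely supported $\overline{\mathbb F}_\ell$-valued functions on $G/I$. Let $\mathfrak a$ be its annihilator in the Hecke algebra of $G$.

\begin{theorem}\label{theo-padic}
Let $\ell$ be a linear prime and $K=\overline{\mathbb F}_\ell$, with $p=p'=q$ a square root of $\sq$. The category of smooth $K$-representations of $G$ annihilated by $\mathfrak a$ is equivalent to the category of $S_n\otimes K$-modules. Its simple objects are the irreducible subquotients of $\cP$. These are therefore in bijection with the labels of total size $n$.
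\end{theorem}

The corresponding results for $GL_n(F)$ and for finite classical groups are in \cite{Vi2} and \cite{GH}. A linear prime may divide the order of $Sp_{2n}(\mathbb F_\sq)$, and $\cP$ can then have irreducible subquotients with no $I$-fixed vector. To our knowledge, they had not been classified in arbitrary rank. We do not treat the other primes, and we do not compute decomposition numbers.

\paragraph{Remarks on the proof.} We build $S_n$ in three levels. Level $0$ is a convolution algebra attached to the self-adjoint endomorphisms of a symplectic space. This is Kato's exotic geometry \cite{Kat1} with the two framing vectors removed, so that there are finitely many nilpotent orbits. A paving in the style of Spaltenstein \cite{Sp} then gives a cell chain over the integers.

Each further level restores one framing parameter, and contributes a finite $q$-Schur algebra. The idea is that of Webster's red strands \cite{We}; see \cite{MS} for affine Schur algebras of type $A$ and \cite{SSX} for type $B$ quiver Hecke algebras. We encode it by divisibility conditions, as in \cite{GKV}. The key point is that the resulting filtration splits over the finite Hecke algebra, so that it survives the passage to the Schur algebra. Finally, we never compute the bilinear forms on the modules $\Delta_c$. Heredity is forced by the linear independence of the functions (\ref{char}).

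\paragraph{Organisation of the paper.} The algebra $S_n$ is defined in Section \ref{sec-def}, and Section \ref{sec-cell} collects the facts we need on cell chains. Level $0$ is treated in Section \ref{sec-zero} and the passage to the next level in Section \ref{sec-step}. Theorems \ref{theo} and \ref{theo-lin} are proved in Section \ref{sec-proof}, and Theorem \ref{theo-padic} in Section \ref{sec-padic}.

\section{The affine Hecke algebra $\hH_n$ and the algebra $S_n$}\label{sec-def}

\subsection{Affine Hecke algebra}

Let $W_n$ be the group of permutations $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-j)=-w(j)$. Its Coxeter generators are the sign change $r_0$ of $1$ and the transpositions $r_k$ of $k$ and $k+1$. It acts on $P_n=R[X_1^{\pm1},\dots,X_n^{\pm1}]$ by $w(X_j)=X_{w(j)}$, where $X_{-j}=X_j^{-1}$. The positive roots $\gamma$ are given by $X^\gamma=X_j^2$ and $X^\gamma=X_jX_i^{\pm1}$ with $i<j$. Let $P_n^{loc}$ be obtained by inverting all the $1-X^\gamma$.

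Put $a_1=-p'/p$ and $a_2=1/(pp')$, and define elements of $P_n^{loc}\rtimes W_n$ by
\begin{gather*}
b_0=\frac1{1-X_1^{-2}}(1-r_0)\,,\qquad g_0=p(1-a_1X_1^{-1})(1-a_2X_1^{-1})\,b_0-p^{-1}\,,\\
g_k=\frac{qX_{k+1}-q^{-1}X_k}{X_{k+1}-X_k}(1-r_k)-q^{-1}\qquad(1\leq k<n)\,.
\end{gather*}
The polynomial representation identifies $\hH_n$ with the subalgebra generated by $P_n$ and $g_0,\dots,g_{n-1}$. Set $g_n=g_{n-1}\cdots g_1X_1g_0^{-1}g_1^{-1}\cdots g_{n-1}^{-1}$. Then $g_0,\dots,g_n$ are the Iwahori--Hecke generators for the Coxeter group $\widetilde W_n$ of type $\widetilde C_n$. They satisfy $(g_i-q_i)(g_i+q_i^{-1})=0$, with $q_0=p$, $q_n=p'$ and $q_i=q$ otherwise. See \cite{Lu} and \cite[\S2]{BDDMP}.

We use three more algebras:
\begin{itemize}
\item $H_n$, generated by $g_1,\dots,g_{n-1}$, is the finite Hecke algebra of $\fS_n$;
\item $E_n$, generated by $H_n$ and $P_n$, is the affine Hecke algebra of type $A$;
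\item $\cA_n$ is generated by $E_n$ and $b_0$.
\end{itemize}
For a composition $\nu$, we write $\fS_\nu$ and $H_\nu$ for the Young subgroup and subalgebra. Put $x_\nu=\sum_{w\in\fS_\nu}q^{l(w)}g_w$, so that $x_\nu^2=\pi_\nu x_\nu$ with $0\neq\pi_\nu\in R$. A vector in an $H_\nu$-module is \emph{invariant} if the generators of $H_\nu$ act on it by $q$.

The element $p^{-1}g_0$ is a polynomial in the algebraically independent elements $a_1,a_2$, with constant term $b_0$. Hence $b_0$ and $b_k:=g_k$ ($1\leq k<n$) satisfy the braid relations. Also $b_0^2=b_0$. So the products $b_w$ ($w\in W_n$) along reduced words span $\cA_n$ over $P_n$. They form a basis, since
\begin{equation}\label{lead}
b_w\in c_w\,w+\sum_{w'<w}P_n^{loc}\,w'\,,\qquad c_w=(\text{unit})\prod_{\gamma>0,\ w^{-1}\gamma<0}\frac{1-q^{-2}X^{-\gamma}}{1-X^{-\gamma}}\ ,
\end{equation}
where the numerator is omitted for $X^\gamma=X_j^2$.

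\subsection{The modules $T_{\kappa'\kappa}$}

A \emph{profile} of size $n$ is a weakly increasing map $\kappa:\{1,\dots,n\}\to\{0,1,2\}$. We extend it by $\kappa(-j)=0$ for $j>0$.

\begin{definition}
For two profiles $\kappa',\kappa$ and $w\in W_n$, let
\[\phi_w=\phi_w^{\kappa'\kappa}=\prod_{j=1}^n\ \prod_{\kappa(w^{-1}j)<s\leq\kappa'(j)}(X_j-a_s)\ .\]
Let $T_{\kappa'\kappa}$ be the set of elements $\sum_wf_w\,w$ of $\cA_n$ such that $f_w\in\phi_wP_n^{loc}$ for all $w$.
\end{definition}

\begin{lemma}\label{lem-basis}
We have $T_{\kappa''\kappa'}T_{\kappa'\kappa}\subset T_{\kappa''\kappa}$. There are elements $\tau_w\in T_{\kappa'\kappa}$ of the form $\phi_wb_w+\sum_{w'<w}f_{w'}b_{w'}$ with $f_{w'}\in P_n$, and any such family is a basis of the left $P_n$-module $T_{\kappa'\kappa}$.
\end{lemma}
\begin{proof}
Suppose that $\kappa(w^{-1}w'^{-1}j)<s\leq\kappa''(j)$. Then $X_j-a_s$ is a factor of $\phi^{\kappa''\kappa'}_{w'}$ if $\kappa'(w'^{-1}j)<s$, and a factor of $w'(\phi_w^{\kappa'\kappa})$ otherwise. This proves the first assertion.

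Mark two points on the positive real line. Choose generic real numbers $0<z_1<\dots<z_n$ such that $\kappa(j)$ marks lie to the left of $z_j$, and put $z_{-j}=-z_j$. Choose $z'_j$ likewise for $\kappa'$. Move each point linearly from $z_j$ to $z'_{w(j)}$, and multiply the following elements in the order in which the events occur:
\begin{itemize}
\item $g_k$ when the $k$-th and $(k+1)$-th positive points cross, and $b_0$ when a point passes through $0$;
\item $X_k-a_s$ when the $k$-th positive point passes the $s$-th mark to the right, and $1$ when it passes it to the left.
\end{itemize}
Each factor lies in the module $T$ attached to the profiles just after and just before the event. The crossings form a reduced word for $w$, and each point passes each mark at most once. So the product is an element $\tau_w$ as required.

Finally, let $\sum f_wb_w\in T_{\kappa'\kappa}$ and let $w$ be maximal with $f_w\neq0$. Then $\phi_w$ divides $f_wc_w$. As it is prime to $c_w$ and to the $1-X^\gamma$, it divides $f_w$ in $P_n$. We subtract a multiple of $\tau_w$ and conclude by induction.
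\end{proof}

If $\kappa=\kappa'$ is constant equal to $0$, then $T_{\kappa\kappa}=\cA_n$. If it is constant equal to $2$, then $\tau_w$ can be taken to be $g_w$ up to a unit of $P_n$, so that $T_{\kappa\kappa}=\hH_n$.

\subsection{Definition of $S_n$}

Let $\alpha=(\nu^0,\nu^1,\nu^2)$ be a triple of compositions, with positive parts, of total size $n$. Its profile $\kappa_\alpha$ takes the value $s$ exactly $|\nu^s|$ times. We define $H_\alpha$, $x_\alpha$ and $\pi_\alpha$ using the concatenation of the three compositions.

\begin{definition}
Let $S_{\alpha\beta}$ be the set of elements of $T_{\kappa_\alpha\kappa_\beta}$ which are invariant under $H_\alpha$ on the left and under $H_\beta$ on the right. The algebra $S_n$ is $\bigoplus_{\alpha,\beta}S_{\alpha\beta}$, with the product
\[h\cdot h'=\pi_\beta^{-1}hh'\qquad\text{for $h\in S_{\alpha\beta}$ and $h'\in S_{\beta\gamma}$}\,,\]
all other products being zero. We write $1_\alpha$ for the idempotent $x_\alpha\in S_{\alpha\alpha}$.
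\end{definition}

By Lemma \ref{lem-basis}, $T_{\kappa_\alpha\kappa_\beta}$ is a free right $H_\beta$-module. Hence $h=h_0x_\beta$ for some $h_0$ in it, and $h\cdot h'=h_0h'$ has no denominator. Clearly $1_\omega S_n1_\omega=\hH_n$, and $S_n$ is a finite module over the central subalgebra $P_n^{W_n}$.

We say that $\alpha$ has \emph{level} at most $s$ if $\nu^t$ is empty for $t>s$. Let $S_n^{(s)}$ be the sum of the $S_{\alpha\beta}$ with $\alpha,\beta$ of level at most $s$. Thus $S_n^{(2)}=S_n$.

\section{Cell chains}\label{sec-cell}

Finitely generated projective modules over a polynomial ring over $R$ are free \cite{Sw}. We use this without further comment.

Let $S$ be an $R$-algebra which is finite over a finitely generated central subalgebra, and which has a cell chain. The layers are free over $R$, so the chain is compatible with base change. We have $J_{c-1}\Delta_c=0$. Computing a product in $J_c/J_{c-1}$ with the left action and with the right action gives a $B_c$-bilinear pairing $\Delta'_c\times\Delta_c\to B_c$ such that
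\begin{equation}\label{pairing}
(u\otimes u')\,v=u\,\langle u',v\rangle\qquad(u,v\in\Delta_c,\ u'\in\Delta'_c)\ .
\end{equation}
The chain is a heredity chain exactly when the values of each pairing generate the unit ideal.

Let $K$ be an algebraically closed field over $R$. A point $z:B_c\to K$ gives a finite-dimensional module $\Delta_c(z)$. We recall the classification of simple modules from \cite[\S3]{KX}. If the pairing is non-zero at $z$, then (\ref{pairing}) shows that any vector outside its radical generates $\Delta_c(z)$, and that $J_c$ kills the radical. So the quotient $L(c,z)$ by the radical is simple, and it determines $c$ and $z$. If the pairing is zero at $z$, then $J_c$ kills $\Delta_c(z)$. Conversely, let $L$ be simple and let $c$ be minimal with $J_cL\neq0$. Then $\operatorname{Hom}_S(\Delta_c,L)$ is non-zero and finite-dimensional, and an eigenvector of $B_c$ in it shows that $L=L(c,z)$ for some $z$. In the Grothendieck group, descending induction on $c$ now gives
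\begin{equation}\label{triang}
[\Delta_c(z)]+\sum_{c'>c}\sum_{z'}m_{c',z'}[\Delta_{c'}(z')]=\begin{cases}[L(c,z)]&\text{if the pairing is non-zero at $z$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
for some integers $m_{c',z'}$, almost all zero.

\begin{lemma}\label{lem-rank}
Let $R'$ be a localisation of $R$ and let $(\varepsilon_i)$ be a family of idempotents of $S\otimes R'$. Assume that the vectors $(\rk\varepsilon_i\Delta_c)_i$, for $c=1,\dots,N$, are linearly independent. Then, for every algebraically closed field $K$ over $R'$, each pairing is non-zero at each point, and the $\varepsilon_i$ generate the unit ideal of $S\otimes K$.
\end{lemma}
\begin{proof}
The module $\varepsilon_i\Delta_c$ is projective over the domain $B_c\otimes R'$, so $\dim\varepsilon_i\Delta_c(z)$ is its rank for every $z$. Apply the functions $M\mapsto\dim\varepsilon_iM$ to (\ref{triang}). By assumption they do not all vanish on the left-hand side. So $L(c,z)$ exists and is not killed by all the $\varepsilon_i$.
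\end{proof}

\begin{lemma}\label{lem-gldim}
For a heredity chain, $\Delta_c$ is a projective $S/J_{c-1}$-module, and $S\otimes K$ has finite global dimension.
\end{lemma}
\begin{proof}
Write $1=\sum\langle u'_i,u_i\rangle$. By (\ref{pairing}), the maps $v\mapsto v\otimes u_i'\in S/J_{c-1}$ and the elements $u_i$ are dual bases of $\Delta_c$, which is therefore projective. Since $J_{c-1}$ is filtered by the $\Delta_{c'}$ with $c'<c$, induction shows that $\Delta_c$ has finite projective dimension over $S$. Koszul resolutions bound the projective dimension of $\Delta_c(z)$ independently of $z$. Descending induction on $c$ then bounds that of the simple modules. For an algebra finite over a noetherian central subring, this bounds the global dimension.
\end{proof}

\section{The algebra of level $0$}\label{sec-zero}

In this section we write $\nu$ for $(\nu,\emptyset,\emptyset)$. We refer to \cite{CG,Th} for equivariant $K$-theory and convolution.

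\subsection{A geometric presentation}

Let $V$ be a complex symplectic space of dimension $2n$, with form $(\cdot,\cdot)$, and let $N$ be the space of its self-adjoint endomorphisms. Let $\bG=Sp(V)\times\C^\times$. The second factor has tautological character $q$; it acts trivially on $V$ and by $q^2$ on $N$. We write $\sK(\cdot)$ for the Grothendieck group of $\bG$-equivariant coherent sheaves, with scalars extended from $\Z[q^{\pm1}]$ to $R$.

For a composition $\nu=(\nu_1,\dots,\nu_r)$ of $n$, let $Y_\nu$ be the variety of pairs formed by $y\in N$ and a flag $U_0\supset\dots\supset U_r=0$ in $V$ such that
\[U_0\text{ is Lagrangian}\,,\qquad\dim U_{i-1}/U_i=\nu_i\,,\qquad yU_{i-1}\subset U_i\ .\]
It is a vector bundle over a flag variety. It is proper over $N$, and its image consists of nilpotent elements. We have $\sK(Y_\nu)=P_n^{\fS_\nu}$, where $X_i$ is the class of $U_{i-1}/U_i$ when $\nu=(1^n)$. Let $Y'_\nu\to Y_\nu$ be the bundle of complete flags refining the given one. It is a closed subvariety of $Y_{(1^n)}$. Put $Z_{\nu\mu}=Y_\nu\times_NY_\mu$.

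\begin{proposition}\label{prop-geom}
The convolution algebra $\bigoplus_{\nu,\mu}\sK(Z_{\nu\mu})$ is isomorphic to $S_n^{(0)}$.
\end{proposition}
\begin{proof}
$\bullet$ \textbf{Leading terms.} Stratify $Z_{\nu\mu}$ by the relative position $d\in\fS_\nu\backslash W_n/\fS_\mu$ of the two flags. Each stratum is a vector bundle over a $\bG$-orbit, and its $K$-group is the ring of invariants of $\fS_\nu\cap d\fS_\mu d^{-1}$ in $P_n$. Extend each element $f$ of this ring to a class on the closure of the stratum, $R$-linearly in $f$. These classes span $\sK(Z_{\nu\mu})$.

By the localisation formula, such a class acts from $P_n^{\fS_\mu}$ to $P_n^{\fS_\nu}$ as $\sum_{w\in W_n/\fS_\mu}f_w\,w$, where only double cosets below or equal to $d$ occur. The coefficient $f_d$ is $f$ times a ratio of Euler classes, with factors $1-q^{-2}X^{-\gamma}$ in the numerator and $1-X^{\pm\gamma}$ in the denominator. For $\nu=\mu=(1^n)$ this ratio is $c_d$ up to a unit. These factors remain non-zero modulo any prime element $\varpi$ of $R$. So the action is faithful, and a class which acts by zero modulo $\varpi$ is divisible by $\varpi$.

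$\bullet$ \textbf{Symmetrisers.} With products taken over the pairs $i<j$ in the same block of $\nu$, let
\[\mathsf s_\nu=\prod(q^2X_j-X_i):P_n^{\fS_\nu}\to P_n\,,\qquad\mathsf m_\nu=\prod(X_j-X_i)^{-1}\sum_{w\in\fS_\nu}(-1)^{l(w)}w:P_n\to P_n^{\fS_\nu}\ .\]
Up to sign, both operators come from line bundles on $Y'_\nu$. Indeed $\mathsf s_\nu$ is the Euler class of $Y'_\nu$ in $Y_{(1^n)}$ up to a unit, and $\mathsf m_\nu$ is a twisted push-forward along $Y'_\nu\to Y_\nu$. The map $\mathsf m_\nu$ is surjective.

For $r_k\in\fS_\nu$, the element $g_k-q$ is $1+r_k$ times a non-zero rational function, so $x_\nu r_k=-x_\nu$. Comparing the coefficients of the longest element gives $x_\nu=\mathsf s_\nu\mathsf m_\nu$. Hence $\mathsf m_\nu\mathsf s_\nu=\pi_\nu$.

In particular $g_k$ comes from $\sK(Z_{(1^n)(1^n)})$. So does $b_0$, by twisted push-forward and pull-back along the $\mathbb P^1$-bundle which forgets $U_0$. Comparing leading terms with (\ref{lead}), we get $\sK(Z_{(1^n)(1^n)})=\cA_n$.

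$\bullet$ \textbf{The isomorphism.} The map $\iota(z)=\mathsf s_\nu z\,\mathsf m_\mu$ sends $\sK(Z_{\nu\mu})$ injectively to $S_{\nu\mu}$. It is multiplicative because $\mathsf m_\mu\mathsf s_\mu=\pi_\mu$. For $h\in S_{\nu\mu}$ we have $\pi_\nu\pi_\mu h=\iota(\mathsf m_\nu h\,\mathsf s_\mu)$. Now if $\varpi h=\iota(z)$ with $\varpi$ prime, then $z$ acts by zero modulo $\varpi$, so it is divisible by $\varpi$ and $h$ is in the image. Hence $\iota$ is surjective.
\end{proof}

\subsection{Fibres over nilpotent elements}

Let $y\in N$ be nilpotent and put $C_k=\ker y\cap\im y^k$. The formula $(y^kv,y^kv')_k=(v,y^kv')$ defines a symplectic form on $\im y^k$. Its restriction to $C_k$ has radical $C_{k+1}$.

Recall the normal form, obtained by splitting off pairs of Jordan blocks in duality. The Jordan type of $y$ is $(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$ for a partition $\lambda$ of $n$, and $\lambda$ determines the orbit. The stabiliser $\bG_y$ is an extension of $\C^\times\times\prod_kSp(C_{k-1}/C_k)$ by a unipotent group. A maximal torus of $\bG_y$ is diagonal in a Jordan basis, with the distinct weights $z_i^{\pm1}q^{\lambda_i+1-2b}$ for $1\leq b\leq\lambda_i$. So the representation ring $B_\lambda$ of $\bG_y$, with scalars extended to $R$, is a polynomial ring with one variable for each part of $\lambda$. Its $K$-points are the multisets of segments $(z_i,\lambda_i)$.

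We call \emph{tower} a $\bG_y$-variety obtained from a point by a sequence of bundles of the form $\mathbb P(\mathcal E)\setminus\mathbb P(\mathcal E')$, where $\mathcal E'\subsetneq\mathcal E$ are equivariant vector bundles. Each step is an affine bundle over $\mathbb P(\mathcal E/\mathcal E')$.

\begin{lemma}\label{lem-pave}
The fibre $Y'_{\nu,y}$ has a finite filtration by closed $\bG_y$-stable subvarieties whose successive differences are towers.
\end{lemma}
\begin{proof}
Let $L\subset\ker y$ be isotropic, and let $\Rad_k$ be the radical of $(\cdot,\cdot)_k$ on $L\cap C_k$. The \emph{type} of $L$ is the collection of the dimensions of the spaces $L\cap C_k$ and $\Rad_k$. In $\im y^k$, the subspace $y^kL^\perp$ is the orthogonal of $L\cap C_k$. So the rank of $y^k$ on $L^\perp/L$ is
\[\rk y^k-\dim(L\cap C_k)-\dim\Rad_k\ .\]
Thus the type of $L$ determines the Jordan type on $L^\perp/L$.

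Let $C'_k$ be the orthogonal of $\Rad_k$ in $C_k$. It contains $C_{k+1}$ and $L\cap C_k$. We obtain a chain
\begin{equation}\label{chain}
\ker y\cap L^\perp=C'_0\supset C_1+L\supset C'_1+L\supset C_2+L\supset C_2'+L\supset\dots\supset L\ ,
\end{equation}
whose dimensions depend only on the type of $L$. The isotropic subspaces $L'\subset\ker y$ containing $L$ as a hyperplane correspond to the lines of $C'_0/L$.

Write $L'=L+\C v$ with $v\in C_k$ and $k$ maximal. For $i>k$, the spaces $L\cap C_i$ and $\Rad_i$ are unchanged when $L$ is replaced by $L'$. For $i<k$, both gain the vector $v$. For $i=k$, the first gains $v$, and the dimension of the second increases by one if $v\in C_k'$ and decreases by one otherwise. So the type of $L'$ is determined by its position in (\ref{chain}).

Now choose the complete flag one line at a time, starting with the lines in $U_{r-1}\subset\ker y$, and record each position in (\ref{chain}). On the locus where the previous positions are fixed, the terms of (\ref{chain}) have constant rank and form equivariant vector bundles. The next position therefore defines a bundle $\mathbb P(\mathcal E)\setminus\mathbb P(\mathcal E')$. Once $U_{r-1}$ is reached, $y$ induces an endomorphism of constant Jordan type on the symplectic bundle $U_{r-1}^\perp/U_{r-1}$, and we continue there with the next block. The lexicographic order on the positions gives the filtration.
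\end{proof}

\begin{proposition}\label{prop-zero}
The algebra $S_n^{(0)}$ has a cell chain indexed by the partitions $\lambda$ of $n$, with rings $B_\lambda$. The rank of $1_\nu\Delta_\lambda$ is the coefficient of $\bt^\nu$ in $\prod_ie_{\lambda_i}(\bt,\bt)$.
\end{proposition}
\begin{proof}
By homotopy invariance and the projective bundle theorem, the equivariant $K$-theory of a tower is free, in all degrees, over that of a point, with a basis of monomials in the tautological line bundles. A product of two towers is a tower, and the external products of the two bases form its basis. For a point, $K_1$ is the tensor product of $K_0$ with $K_1(\C)=\C^\times$, by d\'evissage. So the same is true for a tower. It follows that, if a tower or its induction to $\bG$ is open in a variety, then all its $K_1$-classes extend, and the localisation sequence of $K_0$-groups is short exact.

Order the nilpotent orbits so that initial unions are closed. By Lemma \ref{lem-pave}, $Y'_\nu\times_NY'_\mu$ is filtered by inductions of towers. So the filtration of its $K$-group by the support in $N$ has the successive quotients
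\[\sK^{\bG_y}(Y'_{\nu,y}\times Y'_{\mu,y})=\sK^{\bG_y}(Y'_{\nu,y})\otimes_{B_\lambda}\sK^{\bG_y}(Y'_{\mu,y})\ ,\]
and both factors are free of finite rank. Pull-back and push-forward along the flag bundles $Y'_\nu\to Y_\nu$ make the $K$-groups without primes into direct summands of those with primes. This is compatible with supports and with external products. So the same statements hold for $Z_{\nu\mu}$.

The filtration by supports consists of two-sided ideals of the convolution algebra. On the quotients, left and right convolution act on the first and on the second factor respectively. This is a cell chain with $1_\nu\Delta_\lambda=\sK^{\bG_y}(Y_{\nu,y})$.

By localisation, the rank of this module is the number of flags fixed by the maximal torus. These are coordinate flags. Such a flag gives the Jordan basis vectors positions in $\{-r<\dots<-1<1<\dots<r\}$, with dual vectors in opposite positions, and it lies in $Y_{\nu,y}$ when the positions increase strictly along each Jordan block. So each part $\lambda_i$ contributes $e_{\lambda_i}(t_r,\dots,t_1,t_1,\dots,t_r)$.
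\end{proof}

\section{From one level to the next}\label{sec-step}

\subsection{A decomposition in type $A$}

\begin{lemma}\label{lem-A}
Let $a\in R^\times$ and $\Phi_m=(X_1-a)\cdots(X_m-a)$. The map
\[\bigoplus_{m+j=t}H_t\otimes_{H_{(m,j)}}(E_m\otimes H_j)\otimes_{H_{(m,j)}}H_t\longrightarrow E_t\,,\qquad h\otimes u\otimes h'\mapsto h\,\Phi_mu\,h'\]
is bijective.
\end{lemma}
\begin{proof}
The element $\Phi_m$ commutes with $E_m\otimes E_j$, so the map is well defined. Since $E_t=H_tP_t=P_tH_t$, we have $E_t\Phi_mE_t=H_t\Phi_m(E_m\otimes E_j)H_t$. The second factor $E_j$ is the sum of $H_j$ and of the ideal generated by $X_{m+1}-a$. So the $m$-th summand spans $E_t\Phi_mE_t$ modulo $E_t\Phi_{m+1}E_t$, and the map is surjective.

Let $f$ be a monic polynomial of degree $d$ with invertible constant term, and let $E_m^f=E_m/(f(X_1))$. By \cite{AK}, it is free over $R$ with basis $X_1^{c_1}\cdots X_m^{c_m}g_w$, where $0\leq c_i<d$ and $w\in\fS_m$. Our map induces a surjection from the same direct sum, with $E_m$ replaced by $E_m^f$, onto $E_t^{(X-a)f}$. The ranks agree:
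\[\sum_{m+j=t}\binom tm^2d^m\,m!\,j!=(d+1)^t\,t!\ .\]
So this surjection is bijective. A non-zero element of $E_m$ becomes polynomial after multiplication by a power of $X_1\cdots X_m$, and hence remains non-zero in $E_m^f$ for $d$ large. This gives the injectivity.
\end{proof}

\subsection{A decomposition of $T_{\kappa'\kappa}$}

In this subsection $H_k$ acts on the last $k$ letters. Suppose that the last $k$ entries of $\kappa$ and the last $k'$ entries of $\kappa'$ all have the same value. For a bimodule $M$, write
\[\Ind_tM=H_{k'}\otimes_{H_{(k'-t,t)}}M\otimes_{H_{(k-t,t)}}H_k\ .\]
For $w\in W_n$, let $\st(w)$ be the number of $i>n-k$ with $w(i)>n-k'$. This function is weakly decreasing for the Bruhat order and constant on the double cosets $\fS_{k'}w\fS_k$. Let $F_t\subset T_{\kappa'\kappa}$ consist of the elements $\sum f_w\,w$ supported on $\st(w)\geq t$. It is a sub-bimodule, with basis the corresponding $\tau_w$. Let $\Omega_t$ be the quotient $F_0/F_1$ formed in the same way after deleting the last $t$ entries of both profiles and replacing $(k',k)$ by $(k'-t,k-t)$.

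An element with $\st(w)=t$ is uniquely a product $u\,(w_1\times w_2)\,v^{-1}$, and the lengths add up. Here $u$ and $v$ are minimal coset representatives for $\fS_{k'}/\fS_{(k'-t,t)}$ and $\fS_k/\fS_{(k-t,t)}$, while $w_2\in\fS_t$, and $w_1\in W_{n-t}$ has $\st(w_1)=0$. Moreover $\phi_w=u(\phi_{w_1})$. By Lemma \ref{lem-basis}, multiplication therefore gives an isomorphism
\begin{equation}\label{mackey}
\Ind_t(\Omega_t\otimes E_t)\cong F_t/F_{t+1}\ .
\end{equation}

Now fix $s\in\{1,2\}$. Let $\kappa,\kappa'$ have values at most $s$, and let $k,k'$ be their numbers of entries equal to $s$. For $j\leq\min(k,k')$, let $\kappa_j$ be obtained from $\kappa$ by deleting the last $j$ entries and lowering the remaining entries $s$ to $s-1$. Define $\kappa'_j$ in the same way, and put
\[\Psi_j=\prod_{n-k'<i\leq n-j}(X_i-a_s)\ .\]

\begin{proposition}\label{prop-thin}
The map
\[\Theta\ :\ \bigoplus_j\Ind_j\bigl(T_{\kappa'_j\kappa_j}\otimes H_j\bigr)\longrightarrow T_{\kappa'\kappa}\,,\qquad h\otimes u\otimes h'\mapsto h\,\Psi_ju\,h'\]
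is bijective.
\end{proposition}
\begin{proof}
The map is well defined by the first assertion of Lemma \ref{lem-basis}, and because $\Psi_j$ commutes with $H_{(k'-j,j)}$. Filter $T_{\kappa'_j\kappa_j}$ as above, using $(k'-j,k-j)$, and give its term $F_{t-j}$ the index $t$. Then $\Theta$ respects the filtrations.

Let $\Omega^-_t$ be the quotient $F_0/F_1$ of $T_{\kappa'_t\kappa_t}$. By (\ref{mackey}) and the transitivity of induction, the $t$-th quotient of the source is
\[\Ind_t\Bigl(\Omega_t^-\otimes\bigoplus_{j\leq t}H_t\otimes_{H_{(t-j,j)}}(E_{t-j}\otimes H_j)\otimes_{H_{(t-j,j)}}H_t\Bigr)\ .\]
We have $\Psi_j=\Psi_t\prod_{n-t<i\leq n-j}(X_i-a_s)$. So the induced map to $\Ind_t(\Omega_t\otimes E_t)$ comes from multiplication by $\Psi_t$ on the first factor and from the map of Lemma \ref{lem-A} on the second.

Let $w_1\in W_{n-t}$ have $\st(w_1)=0$. Each index $i$ with $n-k'<i\leq n-t$ then satisfies $\kappa(w_1^{-1}i)<s$. So the factor $\phi_{w_1}$ for $\Omega_t$ is $\Psi_t$ times the one for $\Omega^-_t$. By Lemma \ref{lem-basis}, multiplication by $\Psi_t$ is a bijection from $\Omega_t^-$ to $\Omega_t$. Thus $\Theta$ is bijective on all the quotients.
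\end{proof}

\subsection{Passage to the Schur algebra}

Let $\mathbf S_j=\bigoplus x_{\sigma'}H_j\cap H_jx_\sigma$ be the finite $q$-Schur algebra, where $\sigma,\sigma'$ run over the compositions of $j$. It has a cell chain indexed by the partitions $\mu$ of $j$, with all rings equal to $R$. The rank of $1_\sigma\Delta_\mu$ is the Kostka number $K_{\mu\sigma}$. See \cite{DJ} and \cite[Chapter 4]{Ma}.

Let $\alpha$ have level at most $s$, and write $\nu=\nu^s$. For a decomposition $\nu=\rho+\sigma$ into sequences of non-negative integers, let $\alpha\rho$ be the triple of level at most $s-1$ obtained by removing $\nu^s$ and appending $\rho$ to $\nu^{s-1}$. Parts equal to zero are discarded.

\begin{proposition}\label{prop-step}
Assume that $S^{(s-1)}_m$ has a cell chain for each $m\leq n$. Then $S_n^{(s)}$ has a cell chain indexed by the pairs $(c,\mu)$, where $\mu$ is a partition of some $j\leq n$ and $c$ is a cell of $S^{(s-1)}_{n-j}$. We have $B_{(c,\mu)}=B_c$ and
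\begin{equation}\label{rank-step}
\rk1_\alpha\Delta_{(c,\mu)}=\sum_{\nu^s=\rho+\sigma,\ |\sigma|=j}K_{\mu\sigma}\,\rk1_{\alpha\rho}\Delta_c\ .
\end{equation}
\end{proposition}
\begin{proof}
Write $S=S_n^{(s)}$, and let $1_{[j]}$ be the sum of the $1_\alpha$ with $|\nu^s|=j$. The algebra $D_j=S^{(s-1)}_{n-j}\otimes\mathbf S_j$ is a subalgebra of $1_{[j]}S1_{[j]}$. Given $\nu=\rho+\sigma$ with $|\sigma|=j$, let $\alpha_\sigma$ be the triple $\alpha\rho$ with $\sigma$ inserted as its component of index $s$.

These decompositions of $\nu$ index the double cosets $\fS_\nu\backslash\fS_k/\fS_{(k-j,j)}$, where $k=|\nu|$. If $d$ is the minimal representative, then $d^{-1}\fS_\nu d\cap\fS_{(k-j,j)}=\fS_{(\rho,\sigma)}$. With $\Psi_j$ defined from the profile of $\alpha$, put
\[u_{\alpha,\sigma}=x_\alpha g_d\Psi_j\in S_{\alpha\alpha_\sigma}\,,\qquad u'_{\sigma,\alpha}=g_{d^{-1}}x_\alpha\in S_{\alpha_\sigma\alpha}\ .\]

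For any $H_{(k-j,j)}$-module $M$, the Mackey formula and Frobenius reciprocity show that the $H_\nu$-invariants of $H_k\otimes_{H_{(k-j,j)}}M$ are
\[\bigoplus_d\Bigl(\sum_vq^{l(v)}g_v\Bigr)g_d\otimes\{\text{$H_{(\rho,\sigma)}$-invariants of $M$}\}\ ,\]
where $v$ runs over the minimal representatives of $\fS_\nu/d\fS_{(\rho,\sigma)}d^{-1}$. In $S$, left multiplication by $(\sum_vq^{l(v)}g_v)g_d\Psi_j$ is the product with $u_{\alpha,\sigma}$. There is a symmetric statement on the right.

The map $\Theta$ for $T_{\kappa_\alpha\kappa_\beta}$ is an isomorphism of $(H_\alpha,H_\beta)$-bimodules. Taking invariants on both sides, we get
\begin{equation}\label{dec}
S_{\alpha\beta}=\bigoplus_j\ \bigoplus_{|\sigma|=|\sigma'|=j}u_{\alpha,\sigma}\cdot\bigl(1_{\alpha_\sigma}D_j1_{\beta_{\sigma'}}\bigr)\cdot u'_{\sigma',\beta}\ ,
\end{equation}
and each summand is isomorphic to the module in parentheses.

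Let $I_j$ be the sum of the terms of (\ref{dec}) with first index at most $j$. We claim that it is the ideal generated by $1_{[0]},\dots,1_{[j]}$. It is clearly contained in this ideal. By induction, $I_{j-1}$ is an ideal. Modulo $I_{j-1}$, formula (\ref{dec}) shows that $S1_{[j]}$ is spanned by the $u_{\alpha,\sigma}D_j$ and that $1_{[j]}S$ is spanned by the $D_ju'_{\sigma',\beta}$. So $S1_{[j]}S\subset I_j$, which proves the claim.

Put $\bar S=S/I_{j-1}$. By (\ref{dec}), we have $1_{[j]}\bar S1_{[j]}=D_j$, the right $D_j$-module $\bar S1_{[j]}\cong\bigoplus_{\alpha,\sigma}1_{\alpha_\sigma}D_j$ is projective, and so is the left module $1_{[j]}\bar S$. Moreover, multiplication is an isomorphism
\[\bar S1_{[j]}\otimes_{D_j}1_{[j]}\bar S\cong I_j/I_{j-1}\ .\]
The tensor product $D_j$ has a cell chain with modules $\Delta_c\otimes\Delta_\mu$, ordered lexicographically. Tensoring it with these two projective modules refines $I_j/I_{j-1}$ into cell layers. The left modules are $\bar S1_{[j]}\otimes_{D_j}(\Delta_c\otimes\Delta_\mu)$, which gives (\ref{rank-step}).
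\end{proof}

\section{Proof of the main result}\label{sec-proof}

\paragraph{Proof of Theorem \ref{theo}, items 2 and 3.} Proposition \ref{prop-zero}, followed by two applications of Proposition \ref{prop-step}, gives a cell chain of $S_n$ indexed by triples of partitions, with $B_c=B_\lambda$. On generating functions, (\ref{rank-step}) replaces the alphabet $\bt_{s-1}$ by $(\bt_{s-1},\bt_s)$ and multiplies by $s_\mu(\bt_s)$. This gives (\ref{char}).

The power sums in the alphabets $(\bt_0,\bt_1,\bt_2)$, $(\bt_1,\bt_2)$ and $\bt_2$ are algebraically independent. Also, $e_k(\bt,\bt)$ is $2e_k(\bt)$ plus a polynomial in the $e_i(\bt)$ with $i<k$. So the functions (\ref{char}) are linearly independent. We apply Lemma \ref{lem-rank} with $R'=R$ and the idempotents $1_\alpha$. It shows that no pairing vanishes at a geometric point of $B_c$. So the chain is a heredity chain. \hfill$\square$

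\vskip .2cm
Corollary \ref{cor} follows from Section \ref{sec-cell}, since the $K$-points of $B_\lambda$ are the multisets of segments of sizes $\lambda_i$.

\paragraph{Proof of Theorem \ref{theo-lin}.} Let $1_+$ be the sum of the idempotents $1_{(\emptyset,\emptyset,\nu)}$. The module $x_\nu\hH_n\cap\hH_nx_\mu$ has the usual basis indexed by $\fS_\nu\backslash\widetilde W_n/\fS_\mu$, which is compatible with base change. So
\[1_+S_n1_+\otimes K=\End_{\hH_n\otimes K}\Bigl(\bigoplus_\nu x_\nu\hH_n\otimes K\Bigr)\ .\]
Let $R'$ be obtained from $R$ by inverting $p^2+q^{2i}$ and $p'^2+q^{2i}$ for all $i\in\Z$. Let $J$ be a finite parabolic subgroup and let $\fS_\nu=J\cap\fS_n$. The ratio of their Poincar\'e polynomials is invertible in $R'$. So $x_J\hH_n\otimes K$ is a direct summand of $x_\nu\hH_n\otimes K$. It therefore suffices to prove that $1_+$ generates the unit ideal of $S_n\otimes K$. We use Lemma \ref{lem-rank}.

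$\bullet$ \textbf{The idempotents.} Fix $0\leq m\leq n$. The $g_i$ with $i\neq m$ generate the Hecke algebra of a parabolic subgroup $W_m\times W_{n-m}$ of $\widetilde W_n$. Its Jucys--Murphy elements are $g_{i-1}\cdots g_0\cdots g_{i-1}$ for $i\leq m$, and $g_i\cdots g_n\cdots g_i$ for $i>m$. They commute. Those with $i\leq m$ are annihilated by a common polynomial with roots in $pq^{2\Z}\cup-p^{-1}q^{2\Z}$, and similarly for $i>m$ with $p'$.

Over $R'$ the two families of roots give comaximal factors. So each Jucys--Murphy element defines two complementary idempotents. Let $\nu$ refine $(m,n-m)$, and choose one of the two families for each block of $\nu$. The product $\eta$ of the corresponding idempotents is symmetric in the Jucys--Murphy elements of each block, so it commutes with $H_\nu$. Hence $\varepsilon=\eta x_\nu$ is an idempotent of $1_+S_n1_+\otimes R'$. We take all these idempotents, for all $m$.

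$\bullet$ \textbf{The ranks.} They can be computed over $\C$ at $p=p'=q=1$, where $\hH_n$ becomes the group algebra of $\widetilde W_n=D_\infty\wr\fS_n$. For a module $M$ over $S_n\otimes\C$, the dimension of $\varepsilon M$ is the multiplicity in $1_\omega M$ of a linear character of $\prod_iW_{\nu_i}$. This character is trivial on $\fS_\nu$ and has one chosen sign on the sign changes of each block. By Young's rule, the characters induced from these span the class functions on $W_m\times W_{n-m}$. So the numbers $\dim\varepsilon M$ determine, linearly, the character of $1_\omega M$ on all the subgroups $W_m\times W_{n-m}$.

To a triple of partitions of total size $n$, attach an element of one of these subgroups. The first two partitions give its positive and negative cycles in $W_m$, and the third gives its negative cycles in $W_{n-m}$. These elements are pairwise non-conjugate in the finite quotient $(\Z/2\times\Z/2)\wr\fS_n$ of $\widetilde W_n$. So the values of the characters of $\widetilde W_n$ at them are linearly independent functions of the module.

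Every simple $\C\widetilde W_n$-module is of the form $1_\omega L(c,z)$. By (\ref{triang}), its class is a combination of classes $[1_\omega\Delta_{c'}(z')]$. Therefore the matrix $(\rk\varepsilon\Delta_c)$ has rank at least the number of triples of partitions. This is the number of cells, so Lemma \ref{lem-rank} applies. \hfill$\square$

\paragraph{Proof of Theorem \ref{theo}, item 1.} Let $Q$ be the fraction field of $R$. By the preceding proof, $1_+$ generates the unit ideal of $S_n\otimes Q$. So does $1_\omega$, because $\pi_\alpha1_\alpha\in S_{\alpha\omega}\cdot S_{\omega\alpha}$ for $\alpha=(\emptyset,\emptyset,\nu)$. Hence an endomorphism of the $\hH_n$-module $S_n1_\omega$ is left multiplication by a unique element $h=(h_{\alpha\beta})$ of $S_n\otimes Q$.

We have $x_\beta\in S_{\beta\omega}$ and $h_{\alpha\beta}\cdot x_\beta=h_{\alpha\beta}$, so $h_{\alpha\beta}\in\cA_n$. A non-zero $R$-multiple of $h_{\alpha\beta}$ satisfies the divisibility and invariance conditions which define $S_{\alpha\beta}$. The non-zero elements of $R$ are prime to the $\phi_w$, so $h_{\alpha\beta}$ satisfies them too. \hfill$\square$

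\begin{remark}\label{rem-centre}
The central character of $L(c,z)$ is the $W_n$-orbit of the sequence formed by the segments of $z$ and by the numbers $a_sq^{2(j-i)}$, where $(i,j)$ is a box of $\mu^s$. In level $0$ this follows from the weights of the maximal torus of $\bG_y$ on $V$. In Proposition \ref{prop-step}, the last $j$ variables act modulo $I_{j-1}$ as $a_s$ times the Jucys--Murphy elements of $H_j$.

In the setting of \cite{PW}, fix an orbit $\beta$. By \cite[Theorem 1.1]{PW}, the finite-dimensional modules over the algebras $V^\beta_{\boldsymbol\lambda,m}$, for all $m$, are the finite-dimensional $\hH_n\otimes K$-modules with generalised central character $\beta$. The functor $M\mapsto1_\omega M$ makes this category a quotient of the corresponding category for $S_n\otimes K$, whose simple objects are given by the labels with central character $\beta$. \hfill$\triangle$
\end{remark}

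\section{Modular representations of $Sp_{2n}(F)$}\label{sec-padic}

We keep the notation of Theorem \ref{theo-padic}. The assumption on $\ell$ says that $-1$ is not a power of $\sq$ in $K$, so Theorem \ref{theo-lin} applies. The use of Gelfand--Graev representations below follows \cite{Vi2}.

The Iwahori--Hecke algebra $H=\hH_n\otimes K$ acts on $\cP$ on the right, and $T_w=q^{l(w)}g_w$ is the usual double coset operator. Let $G_J\supset I$ be a parahoric subgroup with Weyl group $J$. We write $G_J^+$ for its pro-unipotent radical, $\bar G_J$ for the quotient and $\bar B_J$ for the image of $I$. If $w$ is minimal in $Jw$, then the image of $G_J\cap wIw^{-1}$ is $\bar B_J$. The Bruhat decomposition therefore gives
\begin{equation}\label{inv}
\cP^{G_J^+}=\bigoplus_wK[\bar G_J/\bar B_J]\,T_w\ ,
\end{equation}
where the sum is over these $w$, and each summand is isomorphic to $K[\bar G_J/\bar B_J]$.

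For $J=\fS_\nu$ we use the index $\nu$. Then $\bar G_\nu=\prod GL_{\nu_i}(\mathbb F_\sq)$. Let $\bar U_\nu$ be the unipotent radical of the Borel subgroup opposite to $\bar B_\nu$, and let $\chi_\nu$ be a non-degenerate character of it. Its inflation to the inverse image of $\bar U_\nu$ defines an idempotent $\theta_\nu$ of the Hecke algebra $\mathcal H(G)$ of $G$.

The $\chi_\nu$-isotypic part of $K[\bar G_\nu/\bar B_\nu]$ is the line spanned by $v_\nu=\sum_{u\in\bar U_\nu}\chi_\nu(u)^{-1}1_{uI}$, and $H_\nu$ acts on it by the sign character. By (\ref{inv}), the $H$-module $\theta_\nu\cP$ is induced from this character. The automorphism $g_i\mapsto-g_i^{-1}$ of $H$ exchanges it with $x_\nu H$. So, with $M=\bigoplus_\nu\theta_\nu\cP$, Theorem \ref{theo-lin} shows that $\End_H(M)$ is Morita equivalent to $S_n\otimes K$.

\begin{lemma}\label{lem-surj}
The map $\bigoplus_{\nu,\mu}\theta_\nu\mathcal H(G)\theta_\mu\to\End_H(M)$ is surjective.
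\end{lemma}
\begin{proof}
A morphism from $\theta_\mu\cP$ to $\theta_\nu\cP$ is given by the image of $v_\mu$, which can be any vector on which $H_\mu$ acts by the sign character. These vectors form a direct sum of lines, one supported on each double coset $G_\nu dG_\mu$. So it is enough to show, for $d$ minimal in $\fS_\nu d\fS_\mu$, that $\theta_\nu\dot d\,v_\mu\neq0$ for some representative $\dot d$ of $d$.

We have $\fS_\mu\cap d^{-1}\fS_\nu d=\fS_\rho$ for a refinement $\rho$ of $\mu$, and $d$ sends the simple roots of $\rho$ to simple roots of $\nu$. The image of $G_\mu\cap\dot d^{-1}G_\nu\dot d$ in $\bar G_\mu$ is the standard parabolic subgroup of type $\rho$. The diagonal torus of $\bar G_\rho$ is transitive on the non-degenerate characters of $\bar U_\rho$. So we can choose $\dot d$ with $\chi_\nu(\dot du\dot d^{-1})=\chi_\mu(u)$ for all $u\in\bar U_\rho$.

Now restrict $\theta_\nu\dot d\,v_\mu$ to $G_\nu dI$. The term of index $u\in\bar U_\mu$ contributes only if $u$ lies in the above parabolic subgroup, that is, if $u\in\bar U_\rho$. Each such term contributes $\theta_\nu1_{\dot dI}$, which is non-zero because $d$ is minimal in $\fS_\nu d$. The order of $\bar U_\rho$ is a power of $\sq$, so the sum is non-zero.
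\end{proof}

\begin{lemma}\label{lem-detect}
If $\pi$ is a non-zero smooth representation annihilated by $\mathfrak a$, then $\theta_\nu\pi\neq0$ for some $\nu$.
\end{lemma}
\begin{proof}
$\bullet$ \textbf{A central element.} Let $\Gamma=Sp_{2m}(\mathbb F_\sq)$, with Borel subgroup $\Gamma_0$ and Siegel parabolic subgroup $\Gamma_1\supset\Gamma_0$. Let $U$ be the unipotent radical of $\Gamma_1$, and let $\zeta\in\Z[1/\sq]\Gamma$ be the sum of the averaging idempotents of all the conjugates of $U$. We claim that this central element acts invertibly on $K[\Gamma/\Gamma_0]$.

On an irreducible complex representation $\chi$, it acts by $[\Gamma:\Gamma_1]\dim\chi^U/\dim\chi$. Let $\chi$ be the constituent of $\C[\Gamma/\Gamma_0]$ attached to a pair of partitions $(\mu,\mu')$. Then $\dim\chi=[\Gamma:\Gamma_0]/\mathbf c_{\mu,\mu'}$, where $\mathbf c$ denotes a Schur element \cite[\S8.4]{GP}. The character $(\mu,\mu')$ of $W_m$ restricts to the character of $\fS_m$ induced from $\mu\otimes\mu'$. So $\chi^U$ is the Harish-Chandra induction to $GL_m(\mathbb F_\sq)$ of the unipotent representations $\mu$ and $\mu'$, and $\dim\chi^U=[\Gamma_1:\Gamma_0]/(\mathbf c_\mu\mathbf c_{\mu'})$.

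Hence $\zeta$ acts on $\chi$ by $\mathbf c_{\mu,\mu'}/(\mathbf c_\mu\mathbf c_{\mu'})$. By the hook formula for Schur elements \cite{CJ}, this is, up to sign and a power of $\sq$, a product of factors $1+\sq^i$ with $i\in\Z$. These are $\ell$-adic units, which proves the claim.

$\bullet$ \textbf{Conclusion.} The category of smooth representations is the product of its depth zero part and its positive depth part (\cite[II.5]{Vi1}, \cite{Da}). Since $\cP$ has depth zero, so has $\pi$. Thus $\pi^{G_J^+}\neq0$ for a maximal parahoric subgroup, with $\bar G_J=Sp_{2m}(\mathbb F_\sq)\times Sp_{2n-2m}(\mathbb F_\sq)$.

Let $\zeta$ now be the product of the central elements of the two factors. By (\ref{inv}) and the claim, there is a polynomial $f$ such that $f(\zeta)\zeta$ is the identity on $\cP^{G_J^+}$. As $\mathfrak a$ annihilates $\pi$, the same holds on $\pi^{G_J^+}$. So this space has a non-zero vector fixed by the product of the two Siegel radicals. In other words, $\pi^{G_\nu^+}\neq0$ for $\nu=(m,n-m)$.

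Choose a finest $\nu$ with $\pi^{G_\nu^+}\neq0$. This space is then a cuspidal representation of a product of finite general linear groups. By \cite[III.1]{Vi1} it has a non-degenerate Whittaker vector, so $\theta_\nu\pi\neq0$.
\end{proof}

\paragraph{Proof of Theorem \ref{theo-padic}.} Put $\overline{\mathcal H}=\mathcal H(G)/\mathfrak a$. By Lemma \ref{lem-detect}, $\bigoplus_\nu\overline{\mathcal H}\theta_\nu$ is a finitely generated projective generator of the category of representations annihilated by $\mathfrak a$. This category is therefore equivalent to the category of modules over $\bigoplus_{\nu,\mu}\theta_\nu\overline{\mathcal H}\theta_\mu$. This algebra acts faithfully on $M$ by the definition of $\mathfrak a$. By Lemma \ref{lem-surj} it is $\End_H(M)$, which is Morita equivalent to $S_n\otimes K$.

The representation $\cP$ corresponds to the $\End_H(M)$-module $M$. Since $M$ is finitely generated over $H$, the algebra $\End_H(M)$ embeds in a finite sum of copies of $M$. So every simple module is a subquotient of $M$, and the simple objects are exactly the irreducible subquotients of $\cP$. Corollary \ref{cor} gives their classification. \hfill$\square$

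\end{document}
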